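\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Busemann-Petty Problem with Block Symmetry]
{The Lower Dimensional Busemann-Petty Problem for Bodies with Block
Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a convex body with smaller $i$-dimensional central
sections has smaller volume, when this body is invariant under
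$O(n_1)\times\dots\times O(n_k)$. For two blocks the answer is
affirmative exactly when $i\le\min(n_1,n_2)+2$. This removes the
dimensional restriction from a theorem of Rubin, whose conjecture on
non-convex bodies is also proved. For the group $O(\ell)^k$, the
threshold $\ell+2$ persists for all $k$ if and only if $\ell\le2$.
If $\ell\ge3$ and $k$ is large, the threshold is $\ell$, so that
convexity gives no advantage over star bodies. We also solve the
lower dimensional problem in $\C^N$, and exhibit a convex body which
is a generalized intersection body in the sense of Koldobsky but not
in the sense of Zhang. The proofs use mixtures of linear images of
spheres.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $G_{n,i}$, $1\le i<n$, the set of $i$-dimensional subspaces
of $\R^n$, and fix a closed subgroup $G$ of $O(n)$ containing $-I$. A
body is $G$-symmetric if each element of $G$ maps it onto itself.

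\medskip

\noindent{\bf Question:} Let a $G$-symmetric convex body $A$ and an
origin-symmetric (o.s.) star body $B$ satisfy
\begin{equation}\label{sec}
\vol_i(A\cap\xi)\le\vol_i(B\cap\xi)\qquad\forall\,\xi\in G_{n,i}.
\end{equation}
Must we have
\begin{equation}\label{vol}
\vol_n(A)\le\vol_n(B)\ ?
\end{equation}

\medskip

We call the answer for $(G,i)$ \emph{affirmative} if this is always
so, and \emph{negative} if there is a counterexample in which both
bodies are convex and $G$-symmetric. By Lemma \ref{crit} there is no
third possibility.

For $G=\{\pm I\}$ and $i=n-1$ this is the problem of Busemann and
Petty \cite{BP}; see \cite{GKS} for its solution and history. Smaller
$i$ were introduced by Zhang \cite{Z}. Bourgain and Zhang \cite{BZ}
(see also \cite{RZ}, \cite{K}) gave a negative answer for $i\ge4$, and
recently Lin, Liu, and Xiong \cite{LLX} gave an affirmative one for
$i=2,3$. Thus only sections of dimension $i\ge4$ remain of interest,
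and for them the answer depends on $G$.

Rubin \cite{R1} treated the group $K_\ell=O(n-\ell)\times O(\ell)$,
$1\le\ell\le n/2$. He proved that the answer is affirmative for
$i\le\ell+2$, provided that $i+\ell\le n$, and that $A$ may be any
$K_\ell$-symmetric star body if $i\le\ell$. He also proved
\cite[Theorem 1.2]{R1} that
\begin{equation}\label{rubin}
\text{the answer for $(K_\ell,i)$ is negative if }\ \ell+2<i<n.
\end{equation}
The cases $i=\ell+1$, $n=2\ell$ and $i=\ell+2$,
$n\in\{2\ell,2\ell+1\}$ were left open, and it was conjectured that
convexity cannot be dropped when $i>\ell$. In \cite{R2} he asked how
the answer is affected by other symmetries. The hyperplane problems in
complex and quaternionic spaces, solved in \cite{KKZ} and \cite{R2},
are instances of that question.

\medskip

\noindent{\bf Main results.} We begin with two blocks. Among the
$\min(i,\ell)$ canonical angles between $\xi\in G_{n,i}$ and the
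coordinate subspace $\R^\ell$, at least $(i+\ell-n)_+$ vanish. Let
$G_{n,i}^\ell$ consist of those $\xi$ for which the remaining angles
are equal. For $i+\ell\le n$ this is the family used in \cite{R1}.

\begin{theorem}\label{two}
Let $1\le\ell\le n/2$ and $1\le i<n$.

\noindent{\rm(a)} Let $i\le\ell+2$. If $A$ is a $K_\ell$-symmetric
convex body, $B$ is an o.s. star body, and
$\vol_i(A\cap\xi)\le\vol_i(B\cap\xi)$ for all $\xi\in G_{n,i}^\ell$,
then $\vol_n(A)\le\vol_n(B)$.

\noindent{\rm(b)} If $i>\ell$, there are infinitely smooth
$K_\ell$-symmetric star bodies $A$ and $B$ which satisfy \eqref{sec}
but not \eqref{vol}.
\end{theorem}

Now let $n=n_1+\dots+n_k$, and let $O(n_1)\times\dots\times O(n_k)$
act on $x=(x_1,\dots,x_k)$, $x_j\in\R^{n_j}$. Theorem \ref{two} and
the result of \cite{LLX} both suggest the threshold
$i\le\min_j n_j+2$. In general this guess is wrong.

\begin{theorem}\label{many}
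Let $G=O(n_1)\times\dots\times O(n_k)$ and $1\le i<n$.

\noindent{\rm(a)} The answer for $(G,i)$ is affirmative in each of the
following cases:

{\rm(i)} $i\le3$;

{\rm(ii)} $i=4$, and no $n_j$ equals $1$ or $3$;

{\rm(iii)} all $n_j\ge i-2$, and at most one $n_j$ is less than $i$.

\noindent{\rm(b)} For each $i\ge4$ there is a number $k_0(i)$ such
that the answer is negative whenever $3\le n_j<i$ for at least
$k_0(i)$ indices $j$.
\end{theorem}

Case (i) is the theorem of \cite{LLX}, for which we obtain another
proof. Since $O(\ell)^k\subset K_\ell$ for $k\ge2$, Theorems \ref{two}
and \ref{many} together with \eqref{rubin} give the following.

\begin{corollary}\label{equal}
Let $k\ge2$ and $1\le i<k\ell$. The answer for $(O(\ell)^k,i)$ is
affirmative if and only if
\[
i\le\begin{cases}\ell+2,&\text{when $k=2$ or $\ell\le2$},\\
\ell,&\text{when $\ell\ge3$ and
$k\ge\max\{k_0(\ell+1),k_0(\ell+2)\}$}.\end{cases}
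\]
\end{corollary}

For $\ell\ge5$ the threshold drops as soon as a third block is added.

\begin{theorem}\label{three}
If $\ell\ge5$ and $k\ge3$, the answer for $(O(\ell)^k,\ell+2)$ is
negative.
\end{theorem}

Case (ii) of Theorem \ref{many} comes from a result which needs much
less symmetry. A body in $\C^N$ is \emph{circular} if it is invariant
under multiplication by complex numbers of modulus one.

\begin{theorem}\label{complex}
Let $A$ be a circular convex body and $B$ an o.s. star body in $\C^N$,
$N\ge3$. If $\vol_4(A\cap\xi)\le\vol_4(B\cap\xi)$ for all subspaces
$\xi$ of complex dimension two, then $\vol_{2N}(A)\le\vol_{2N}(B)$.
\end{theorem}

We add several remarks.

$1^0$. Let $\mathcal D$ be any nonempty set of positive integers. By
Theorem \ref{many} and \eqref{rubin}, the answer is affirmative for
all block groups with $n_j\in\mathcal D$ if and only if $i\le3$, or
$i\le\min\mathcal D$, or $i=4$ and $\mathcal D\cap\{1,3\}=\emptyset$.

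$2^0$. The case $N=3$ of Theorem \ref{complex} is due to Koldobsky,
K\"onig, and Zymonopoulou \cite{KKZ}. For sections of complex dimension
$3,\dots,N-1$ the conclusion fails, by \eqref{rubin} with $\ell=2$. So
the complex lower dimensional problem is now settled. For convex bodies
in $\mathbb H^N$ invariant under unit quaternions, and $N$ large,
Theorem \ref{complex} and Corollary \ref{equal} show that the answer is
affirmative exactly for real dimensions $i\le4$.

$3^0$. Koldobsky \cite{K} asked whether his generalized intersection
bodies coincide with those of Zhang \cite{Z}. E.~Milman \cite{Mi}
separated the two classes by a star body of revolution. Proposition
\ref{prop3} separates them by a convex body, for instance in $\R^{15}$.
We know of no earlier convex example.

$4^0$. The classification is not complete for intermediate $k$. For
each $\ell\ge3$, finitely many $k\ge3$ remain undecided when
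$i=\ell+1$, and also when $i=\ell+2$ and $\ell\in\{3,4\}$. Our proof
gives no explicit value of $k_0(i)$.

\medskip

Section 2 reduces the problem to representing the uniform distribution
on a body by linear images of a sphere. The model is the theorem of
Archimedes, a familiar tool in Khinchin type inequalities; see, e.g.,
\cite{KK}. Section 3 contains the affirmative results. The formula in
Proposition \ref{det} is a non-homogeneous counterpart of the main
identity of \cite{LLX}, where the weight is the Hessian determinant of
a $3$-plane transform. Its proof is modelled on the dimensional
reduction of Parisi and Sourlas \cite{PS} (see also \cite{BI}) and on
the usual homotopy proof of the Cauchy-Fantappi\`e formula. The
negative results are proved in Section 4.

\medskip

\noindent{\bf Notation:} $D^m$ is the closed Euclidean unit ball in
$\R^m$, and $\sigma$ is the uniform probability measure on $S^{i-1}$.
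We write $T'$ for the transpose of $T$ and identify symmetric matrices
with quadratic forms. An o.s. star body $A$ has a positive, even,
continuous radial function $\rho_A$ and Minkowski functional
$\|\cdot\|_A$. The symbols $\Prob$ and $\E$ denote probability and
expectation.

\section{The Spherical Radon Transform and Linear Images of Spheres}

\subsection{Zhang's class}
Let $(R_if)(\xi)$ be the mean value of $f$ on $S^{n-1}\cap\xi$, so that
$\vol_i(A\cap\xi)=\vol_i(D^i)\,(R_i\rho_A^i)(\xi)$. Functions on
$S^{n-1}$ are extended to $\R^n\setminus\{0\}$ as homogeneous functions
of degree $-i$. We write $A\in\Z_i$ if there is a finite measure
$\mu\ge0$ on $G_{n,i}$ such that
\begin{equation}\label{zhang}
\int_Af(x)\,dx=\frac1{n-i}\int_{S^{n-1}}\rho_A^{n-i}f\,d\theta
=\int_{G_{n,i}}R_if\,d\mu
\end{equation}
for all continuous $f$. The first equality is just integration in polar
coordinates. The second is an identity between measures on $S^{n-1}$,
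so it extends to Borel $f$ with values in $[0,\infty]$. We say that
$\mu$ \emph{represents} $A$. Its total mass is $\int_A|x|^{-i}dx$.

The next lemma goes back to Lutwak \cite{Lu} and Zhang \cite{Z}. We
include the proof in order to keep track of symmetry.

\begin{lemma}\label{crit}
{\rm(a)} If $\mu$ represents $A$ and
$\vol_i(A\cap\xi)\le\vol_i(B\cap\xi)$ for $\mu$-almost all $\xi$, then
$\vol_n(A)\le\vol_n(B)$.

\noindent{\rm(b)} If some $G$-symmetric convex body $M$ is not in
$\Z_i$, then the answer for $(G,i)$ is negative.
\end{lemma}

\begin{proof}
(a) Applying \eqref{zhang} to $\rho_A^i$ and $\rho_B^i$, we get
$\int\rho_A^n\le\int\rho_A^{n-i}\rho_B^i$. It remains to use H\"older's
inequality.

(b) The functionals $f\mapsto\int R_if\,d\mu$, $\mu\ge0$, form a convex
cone with a weak$^*$ compact base, hence a closed cone. By separation,
there is a continuous $f$ with $R_if\ge0$ and $\int\rho_M^{n-i}f<0$.
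Average $f$ and $\|\cdot\|_M$ over rotations close to the identity with
a smooth weight, and then over $G$. Add a small multiple of $|x|$ to
the resulting norm. We obtain a smooth $G$-invariant $f$ and a smooth
$G$-symmetric convex body $A$ of positive curvature, with $R_if\ge0$
and $\int\rho_A^{n-i}f<0$. Put $\rho_B^i=\rho_A^i+\e f$. For small
$\e>0$ the body $B$ is convex, \eqref{sec} holds, and
\begin{equation}\label{pert}
\vol_n(B)=\vol_n(A)+\frac\e i\int_{S^{n-1}}\rho_A^{n-i}f\,d\theta
+O(\e^2)<\vol_n(A).
\end{equation}
\end{proof}

If $T:\R^i\to\R^n$ is linear and injective, then
\begin{equation}\label{jac}
\int_{S^{i-1}}f(T\om)\,d\sigma(\om)=\det(T'T)^{-1/2}\,(R_if)(T\R^i).
\end{equation}
To see this, integrate $f(Tz)$ over $\{1\le|Tz|\le2\}$, first in polar
coordinates on $\R^i$ and then in polar coordinates on $T\R^i$. If $T$
is not injective, then $\int|T\om|^{-i}d\sigma=\infty$.

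\begin{lemma}\label{proj}
Let $\mu$ represent $A$, and let $\pi$ be the orthogonal projection
onto a subspace of dimension greater than $i$. Then $\pi$ is injective
on $\mu$-almost every $\xi$. There is a function $c_\pi\ge1$ such that
\[
\int_Af(\pi x)\,dx=\int(R_if)(\pi\xi)\,c_\pi(\xi)\,d\mu(\xi)
\]
for all $f\ge0$ homogeneous of degree $-i$ on $\pi\R^n$.
\end{lemma}

\begin{proof}
Injectivity follows from \eqref{zhang}, because
$\int_A|\pi x|^{-i}dx<\infty$. Now apply \eqref{jac} to $T=\pi U$,
where $U$ is an isometry of $\R^i$ onto $\xi$, and note that
$\det(T'T)\le1$.
\end{proof}

\subsection{Spherical measures}

\begin{definition}
A probability measure on $\R^n$ is \emph{$i$-spherical} if there is a
random $n\times i$ matrix $T$ such that $T\om$ has this distribution
for every $\om\in S^{i-1}$. A body is $i$-spherical if the uniform
distribution on it is.
\end{definition}

It is equivalent to require that $T\om$ have the given distribution
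when $\om$ is uniform on $S^{i-1}$ and independent of $T$. Indeed, we
may multiply $T$ on the right by an independent Haar distributed
element of $O(i)$.

An $i$-spherical measure is $i'$-spherical for $i'<i$. Products of
$i$-spherical measures are $i$-spherical, since we may stack
independent matrices. The class is convex. It is closed under weak
limits with bounded second moments, because
$\E\tr T'T=i\,\E|T\om|^2$ makes the matrices tight. Hence it is closed
under mixtures of measures supported in a fixed compact set. The
uniform measure on $S^{m-1}$ is $i$-spherical for $m\ge i$, with $T$ a
random isometry.

\begin{lemma}\label{sphZ}
Let $A\subset\R^n$ be an $i$-spherical o.s. star body with matrix $T$,
and let $i<n$. Then $T$ is almost surely injective, and $A$ is
represented by a measure absolutely continuous with respect to the
distribution of $T\R^i$.
\end{lemma}

\begin{proof}
We have $\int_Af=\vol_n(A)\,\E\int f(T\om)\,d\sigma$. Taking
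$f=|x|^{-i}$ gives injectivity, and \eqref{jac} gives the rest.
\end{proof}

\begin{lemma}\label{arch}
If $i\le m+2$, then $D^m$ is $i$-spherical with $T=aU$. Here $a>0$ is a
random number and $U'U$ is an orthogonal projection of rank
$\min(i,m)$. If $i=m+2$, then $a=1$ and $UU'=I$.
\end{lemma}

\begin{proof}
Let $q=\max(i,m)$, and let $Y$ consist of the first $q$ coordinates of
a uniform point of $S^{m+1}$. By the theorem of Archimedes, the first
$m$ coordinates of $Y$ are uniform in $D^m$. Since $Y$ is rotation
invariant, we can take $a=|Y|$ and let $U$ be the $m\times i$ corner of
an independent Haar distributed element of $O(q)$.
\end{proof}

\section{Symmetric Bodies and Comparison of Volumes}

\subsection{The case of two blocks}
By Lemma \ref{crit}(a), the following statement implies Theorem
\ref{two}(a).

\begin{proposition}
If $\ell\le n/2$, $i\le\ell+2$, and $i<n$, then every
$K_\ell$-symmetric convex body $A$ is represented by a measure carried
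by $G_{n,i}^\ell$.
\end{proposition}

\begin{proof}
Put $n_1=n-\ell$, $n_2=\ell$, and $\delta_j=(i-n_j)_+$. First let $A$
be a product of two balls. By Lemma \ref{arch} it is $i$-spherical with
$Tz=(aU_1z,bU_2z)$. Here $a,b>0$ and $U_j'U_j=I-P_j$, where $P_j$ is an
orthogonal projection of rank $\delta_j$. The eigenvalues of the form
$|bU_2z|^2$ relative to $|Tz|^2$ are the squared cosines of the
canonical angles of $T\R^i$, together with $\delta_2$ zeros. The range
of $P_1$ gives the eigenvalue $1$, and the range of $P_2$ gives $0$.
The space $\ker P_1\cap\ker P_2$, of dimension at least
$i-\delta_1-\delta_2$, gives $b^2/(a^2+b^2)$. Hence
$T\R^i\in G_{n,i}^\ell$, and Lemma \ref{sphZ} applies.

In general $\|x\|_A=\mathcal N(|x_1|,|x_2|)$, where $\mathcal N$ is a
norm on $\R^2$ which is even in each variable. Let $p=n-i$ and
\[
h(w)=\mathcal N(w^{-1/p},1)^{-p},\qquad w>0.
\]
On the positive quadrant, $\mathcal N$ is a maximum of linear forms
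with nonnegative coefficients. So $h$ is a minimum of functions
$(\alpha w^{-1/p}+\beta)^{-p}$ with $\alpha,\beta\ge0$, each of which
is concave and nondecreasing. Also $h(w)\le C\min(w,1)$. Therefore
$h(w)=\int_0^\infty\min(w,v)\,d\nu(v)$ with $\nu=-h''\ge0$. Taking
$w=(|x_2|/|x_1|)^p$, we find
\[
\|x\|_A^{-p}=\int_0^\infty\min\big(|x_1|^{-p},\,v|x_2|^{-p}\big)\,
d\nu(v)=\int_0^\infty\|x\|_{A_v}^{-p}\,d\nu(v),
\]
where $A_v=D^{n_1}\times v^{1/p}D^{n_2}$. Since \eqref{zhang} is linear
in $\rho_A^p$, we can integrate the measures representing $A_v$ against
$\nu$.
\end{proof}

\subsection{A determinant formula}
For $\tau,w\in\C^N$ we write $\tau\cdot w=\sum\tau_aw_a$.

\begin{lemma}\label{stokes}
Let $W:\C^N\to\C^N$ be a smooth map with bounded first derivatives, and
suppose that $\operatorname{Re}\,\tau\cdot W(\tau)\ge c|\tau|^2-C$ with
$c>0$. Then
\[
\int_{\C^N}\det\big(\partial W_a/\partial\bar\tau_b\big)\,
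e^{-\tau\cdot W(\tau)}\,d\tau=\pi^N .
\]
\end{lemma}

\begin{proof}
The form
$e^{-\tau\cdot w}\,d\tau_1\wedge\dots\wedge d\tau_N\wedge
dw_1\wedge\dots\wedge dw_N$ on $\C^{2N}$ is holomorphic of top degree,
hence closed. Up to a constant factor, our integral is its integral
over the graph of $W$. Apply Stokes' theorem on
$\{|\tau|\le R\}\times[0,1]$ to the homotopy
$w=(1-u)\bar\tau+uW(\tau)$. The lateral term is at most a power of $R$
times $e^{-\min(c,1)R^2}$, and it vanishes in the limit. So we may
replace $W$ by $\bar\tau$, for which the integral is $\pi^N$.
\end{proof}

\begin{proposition}\label{det}
Let $V$ be a smooth even convex function on $\R^n$ with bounded second
derivatives, such that $V(x)\ge c|x|^2-C$, $c>0$. Let
$(\Lambda V)(x)=\frac d{ds}V(sx)|_{s=1}$.

\noindent{\rm(a)} For $T=(x,t_2,t_3)\in\R^{n\times3}$ put
\[
H=\int_{S^2}(\nabla^2V)(T\om)\,d\sigma,\qquad
\Phi=\int_{S^2}(V+\Lambda V)(T\om)\,d\sigma.
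\]
Then $\int\det H\,e^{-\Phi}\,dt_2\,dt_3=(2\pi)^ne^{-V(x)}$.

\noindent{\rm(b)} Let $\R^n=\C^N$, and let $V$ be invariant under
multiplication by numbers of modulus one. For
$T=(x,\tau)\in\C^{N\times2}$ put
\[
H_{ab}=\int_{S^3}\frac{\partial^2V}{\partial z_a\partial\bar z_b}
(T\om)\,d\sigma,\qquad
\Phi=\int_{S^3}\big(V+\tfrac12\Lambda V\big)(T\om)\,d\sigma .
\]
Then $\int\det H\,e^{-\Phi}\,d\tau=\pi^Ne^{-V(x)}$.
\end{proposition}

\begin{proof}
Fix $x$. In case (a) let $q=2$, $\tau=t_2+\sqrt{-1}\,t_3\in\C^n$,
$\zeta=\om_2+\sqrt{-1}\,\om_3$, and
\[
W(\tau)=\int_{S^2}\zeta^{-1}\,(\nabla V)(T\om)\,d\sigma .
\]
In case (b) let $q=1$, $\om=(\om_1,\zeta)\in\C^2$, and
\[
W_a(\tau)=\int_{S^3}\bar\zeta^{-1}\,\frac{\partial V}{\partial z_a}
(T\om)\,d\sigma .
\]
The function $|\zeta|^{-1}$ is integrable on both spheres. Thus $W$ is
smooth with bounded first derivatives, and
$\partial W_a/\partial\bar\tau_b=H_{ab}/q$. We claim that
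\begin{equation}\label{loc}
\Phi=V(x)+\tau\cdot W(\tau).
\end{equation}

Let $v=V\circ T$, a function on $\R^3$ or $\C^2$. Then $\tau\cdot W$ is
the mean over the unit sphere of
$2\zeta^{-1}\partial v/\partial\bar\zeta$ in case (a), and of
$\bar\zeta^{-1}\partial v/\partial\zeta$ in case (b). None of the three
terms in \eqref{loc} changes if we average $v$ over rotations of
$\zeta$, or over multiplication of $\om_1$ by scalars of modulus one.
So we may assume that $v=g(u,y)$, where $y=|\zeta|^2$, and $u=|\om_1|$
in case (a), $u=|\om_1|^2$ in case (b). On the sphere, $u$ is uniform
on $[0,1]$ and $y=1-u^q$. With $g$ and its derivatives evaluated at
$(u,1-u^q)$, we get
\[
\tau\cdot W=q\int_0^1g_y\,du,\qquad
\Phi=\int_0^1\big(g+ug_u+q(1-u^q)g_y\big)\,du .
\]
The difference is
$\int_0^1\frac d{du}\big[u\,g(u,1-u^q)\big]\,du=g(1,0)=V(x)$, which
proves \eqref{loc}.

Since $V$ is even and convex, $\Lambda V\ge0$. Hence
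$\Phi\ge c'|\tau|^2-C$ with $c'>0$, and both formulas follow from
\eqref{loc} and Lemma \ref{stokes}.
\end{proof}

\begin{corollary}\label{sph34}
Every o.s. convex body is $3$-spherical. Every circular convex body in
$\C^N$ is $4$-spherical, with a complex linear $T:\C^2\to\C^N$.
\end{corollary}

\begin{proof}
The function $\det H\,e^{-\Phi}$ is nonnegative, by convexity of $V$.
It is invariant under right multiplication of $T$ by $O(3)$,
respectively $U(2)$. Normalize it to be the density of a random matrix
$T$. By Proposition \ref{det} the first column of $T$ has density
proportional to $e^{-V}$, and by invariance so does every $T\om$.

Given the body $A$, let $V_m$ be the convolution of
$m\operatorname{dist}(\cdot,A)^2$ with a smooth radial probability
density supported in the ball of radius $1/m$. These functions satisfy
the hypotheses of Proposition \ref{det}. Also $e^{-V_m}\to\one_A$
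pointwise, under a Gaussian majorant. It remains to pass to the limit.
\end{proof}

Theorem \ref{complex} follows from Corollary \ref{sph34}, Lemma
\ref{sphZ}, and Lemma \ref{crit}(a).

\subsection{The case of several blocks}
By the same two lemmas, Theorem \ref{many}(a) is a consequence of the
next statement.

\begin{proposition}
In cases {\rm(i)--(iii)} of Theorem \ref{many}, every $G$-symmetric
convex body $A$ is $i$-spherical.
\end{proposition}

\begin{proof}
Case (i) is contained in Corollary \ref{sph34}. In the other cases, let
$X$ be uniform on $A$, and condition on the lengths $|X_j|$ of all
blocks with $n_j\ge i$. These blocks become independent and uniform on
spheres, hence $i$-spherical. The vector of the remaining blocks, if
there are any, is independent of them and uniform on a convex body. In
case (ii) all remaining blocks are two-dimensional, so this body is
circular and Corollary \ref{sph34} applies. In case (iii) it is a ball
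of dimension at least $i-2$, and Lemma \ref{arch} applies. Now take the
product, and then the mixture over the lengths.
\end{proof}

\section{The Negative Results}

\subsection{Star bodies}
We prove Theorem \ref{two}(b). For
$\theta=(\theta_1,\theta_2)\in S^{n-1}$, $\theta_2\in\R^\ell$, let
$f(\theta)=\ell/i-|\theta_2|^2$. If $P_\xi$ and $P$ are the orthogonal
projections onto $\xi$ and $\R^\ell$, then
$(R_if)(\xi)=(\ell-\tr P_\xi P)/i\ge0$. Since $i>\ell$, the function
$f$ is negative on $S^{n-1}\cap\R^\ell$. Hence
$\int\rho_A^{n-i}f<0$ for $\rho_A=\exp(\lambda|\theta_2|^2)$ with
$\lambda$ large. Define $B$ by $\rho_B^i=\rho_A^i+\e f$. For small
$\e>0$ we get \eqref{sec} and \eqref{pert}. \qed

\subsection{Many blocks}
The first step is a partial converse to Lemma \ref{sphZ}.

\begin{lemma}\label{transfer}
Let $L$ be an o.s. convex body. If $L\times D^N\in\Z_i$ for infinitely
many $N$, then $L$ is $i$-spherical.
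\end{lemma}

\begin{proof}
Let $N>i+2$, and let $\mu$ represent $L\times D^N$. By Lemma
\ref{proj}, $\mu$-almost every $\xi$ has the form
$\{(Tz,Uz):z\in\R^i\}$ with an isometry $U:\R^i\to\R^N$. For a Borel
function $\varphi\ge0$ put $f(x,y)=|y|^{-i}\varphi(x/|y|)$. By
\eqref{jac}, $(R_if)(\xi)$ equals $\int\varphi(T\om)\,d\sigma$ times a
positive factor depending only on $\xi$. On the other hand,
$\int_{L\times D^N}f$ is a constant multiple of $\E\,\varphi(X/b_N)$.
Here $X$ is uniform on $L$, and $b_N$ is independent of $X$ with
density $(N-i)b^{N-i-1}$ on $[0,1]$. Thus the distribution of $X/b_N$
is $i$-spherical. As $N\to\infty$, it converges to that of $X$ with
bounded second moments.
\end{proof}

We shall construct a body which is not $i$-spherical. The idea is as
follows. A uniform density gives mass of order $\eta$ to the layer of
depth $\eta$ along a boundary piece. The next lemma shows that an
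inscribed ellipsoid which recedes from this piece in three directions
contributes only mass of order $\eta^{3/2}$. We arrange that most
contributions from a certain cap of $S^{i-1}$ are of this kind.

Throughout this subsection $i\ge4$, and $c,C$ are positive constants
depending only on $i$.

\begin{lemma}\label{scale}
Let $F\ge0$ be a quadratic form on $\R^i$ whose third largest
eigenvalue is at least $3\eta>0$. Then
\[
\sigma\{F\le a\eta\}\le Ca^{3/2}\,\sigma\{F\le\eta\},\qquad0<a\le1 .
\]
\end{lemma}

\begin{proof}
Diagonalize $F$, with eigenvalues $\beta_1\ge\beta_2\ge\cdots$, and
write $\om=(u,\sqrt{1-|u|^2}\,v)$, $u\in D^3$, $v\in S^{i-4}$. The
variables $u$ and $v$ are independent, and $u$ has density proportional
to $(1-|u|^2)^{(i-5)/2}$. For fixed $v$,
\[
F(\om)=b+\sum_{p=1}^3(\beta_p-b)u_p^2,\qquad0\le b=F(0,v)\le\beta_3 .
\]
If $b>a\eta$, there is no $u$ with $F\le a\eta$. Otherwise
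$\{u:F\le\eta\}$ is an ellipsoid inside $\{|u|^2\le1/2\}$, where the
density lies between two positive constants. Since
$a\eta-b\le a(\eta-b)$, the set $\{u:F\le a\eta\}$ lies in the dilate
of this ellipsoid by $\sqrt a$. Integrate over $v$.
\end{proof}

The following fact is proved by the standard random construction of
dispersers.

\begin{lemma}\label{sets}
Let $0<\gamma<1$. For all large integers $r$ there are subsets
$J_1,\dots,J_{r^6}$ of $\{1,\dots,r^3\}$, each with at most $r$
elements, such that

{\rm(a)} each element belongs to at most $r^4$ of the sets $J_j$;

{\rm(b)} each $Z\subset\{1,\dots,r^3\}$ with $|Z|\ge\gamma r^3$ is
disjoint from fewer than $r^3$ of them.
\end{lemma}

\begin{proof}
Put $m=r^3$. Form each of the $r^6$ sets by drawing $r$ independent
uniform points from a set of $2m$ points. The probability that some $Z$
with $|Z|\ge\gamma m$ is missed by $m$ of the sets is at most
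\[
2^{2m}\binom{r^6}{m}(1-\gamma/2)^{rm}\le
\big(4e\,r^3e^{-\gamma r/2}\big)^m<1
\]
for large $r$. Fix a choice with no such $Z$. There are at most $r^7$
incidences, so at least $m$ points belong to at most $r^7/m=r^4$ sets
each. Keep $m$ such points and delete the others.
\end{proof}

\begin{proposition}\label{nonsph}
For each $i\ge4$ there is a number $k_1$ with the following property.
For any $n_1,\dots,n_{k_1}\in\{3,\dots,i-1\}$, some convex body which
is symmetric under $O(n_1)\times\dots\times O(n_{k_1})$ is not
$i$-spherical.
\end{proposition}

\begin{proof}
We shall fix $t\in(0,1/3)$, then $a\in(0,1)$, and then a large integer
$r$, all depending only on $i$. The constants $c,C$ do not depend on
these choices. Cover $S^{i-1}$ by $M$ congruent caps of Euclidean
diameter at most $\sqrt t$. Put $\gamma=1/(2M)$, so that each cap has
measure at least $2\gamma$. Take the sets $J_j$ from Lemma \ref{sets},
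and let
\[
\e=r^{-4},\qquad\eta=r^{-5},\qquad k_1=r^3+r^6 .
\]
Denote the blocks by $x_s$, $s\le r^3$, and $y_j$, $j\le r^6$. Define
\[
d_j=1-|y_j|^2-\e\sum_{s\in J_j}\big(|x_s|^2-t\big)_+,\qquad
L=\{|x_s|\le1,\ d_j\ge0\ \ \forall\,s,j\}.
\]
This is a convex body with the required symmetry.

\smallskip

\emph{Step 1: the uniform distribution on $L$.} Let $(X,Y)$ be uniform
on $L$. Given $X$, the vectors $Y_j$ are independent and uniform in
balls with squared radii in $[1-\e r,1]\subset[1/2,1]$. Hence
\begin{equation}\label{depth}
u\le\Prob(d_j\le u\mid X)\le iu,\qquad0<u\le1/2 .
\end{equation}
The density of $X$ is proportional to the product of the volumes of
these balls. Changing one $x_s$ affects at most $1/\e$ of the squared
radii, each by at most $\e$. So the conditional density of $X_s$, given
the other blocks of $X$, is at most $e^i$ times the uniform density on
the unit ball. Since all blocks have dimension at least three, for
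$0<u\le1$ we get
\begin{equation}\label{marg}
\Prob(|X_s|^2\le u)\le Cu^{3/2},\qquad
\Prob\big(\big||X_s|^2-t\big|\le u\ \big|\ X_{s'},\,s'\ne s\big)\le Cu.
\end{equation}

For $\theta\subset J_j$ let
$d_{j,\theta}=1-|y_j|^2-\e\sum_{s\in\theta}(|x_s|^2-t)$, and let
$\theta_j=\{s\in J_j:|x_s|^2>t\}$. Then
\begin{equation}\label{cells}
d_{j,\theta}=d_j+\e\sum_{s\in\theta\triangle\theta_j}
\big||x_s|^2-t\big| .
\end{equation}
At a point of $L$, the inequality $d_{j,\theta}\le\eta$ therefore
forces $d_j\le\eta$, and $\theta$ can differ from $\theta_j$ only in
indices $s$ with $\big||x_s|^2-t\big|\le\eta/\e=1/r$. By \eqref{depth}
and successive use of \eqref{marg},
\begin{equation}\label{count}
\begin{split}
\sum_{\theta\subset J_j}\Prob(d_{j,\theta}\le\eta)
&\le i\eta\ \E\prod_{s\in J_j}
\Big(1+\one_{\{||X_s|^2-t|\le1/r\}}\Big)\\
&\le i\eta\,(1+C/r)^r\le C\eta .
\end{split}
\end{equation}

\smallskip

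\emph{Step 2: choice of a cap.} Suppose that $L$ is $i$-spherical, and
realize $(X,Y)$ as $T\om$, with $\om$ uniform and independent of $T$.
Almost surely $TS^{i-1}\subset L$. Let $Q_s$ and $\widetilde Q_j$ be
the quadratic forms $|X_s|^2$ and $|Y_j|^2$ in the variable $\om$.
They lie between $0$ and $I$. Each has a nonzero kernel, because the
blocks have dimension less than $i$.

Call $s$ \emph{regular} if the third largest eigenvalue of $Q_s$ is at
least $2t$. If $s$ is not regular, then $Q_s\le\om_1^2+\om_2^2+2t$ on
the sphere in suitable coordinates, so $\sigma\{Q_s\le3t\}\ge ct$. By
\eqref{marg}, the probability that $s$ is not regular is at most
$C\sqrt t$. Fix $t$ so that this is at most $1/4$.

Let $\mathcal E$ be the event that at least half of the indices $s$ are
regular. It depends only on $T$, and $\Prob(\mathcal E)\ge1/2$ by
Markov's inequality. On $\mathcal E$, one of our caps contains zeros of
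$Q_s$ for at least $\gamma r^3$ regular $s$. Let $\Omega$ be the first
such cap, and let $Z$ be the set of these indices. If $z\in\Omega$ is a
zero of $Q_s$, then $Q_s(\om)\le|\om-z|^2$. Hence
\begin{equation}\label{cap}
Q_s(\om)\le t\qquad\text{for all }s\in Z,\ \om\in\Omega .
\end{equation}

Let $\nu$ be the number of $j$ with $d_j\le a\eta$. We estimate in two
ways the quantity
\[
\Sigma=\E\big[\nu\,\one_{\mathcal E}\one_{\{\om\in\Omega\}}\big]
=\E\Big[\one_{\mathcal E}\sum_j
\sigma\{\om\in\Omega:d_j(T\om)\le a\eta\}\Big].
\]

\smallskip

\emph{Step 3: a lower bound.} Given $X$, the variable $\nu$ is a sum of
independent indicators. By \eqref{depth}, its conditional mean is at
least $r^6a\eta=ar$. Chebyshev's inequality gives
$\Prob(\nu<ar/2)\le4/(ar)$. Since
$\Prob(\mathcal E,\ \om\in\Omega)\ge\gamma$, we obtain
\begin{equation}\label{lower}
\Sigma\ge a\gamma r/2-2 .
\end{equation}

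\smallskip

\emph{Step 4: an upper bound.} On the unit sphere, $d_{j,\theta}(T\om)$
is the quadratic form
\[
F_{j,\theta}=I-\widetilde Q_j-\e\sum_{s\in\theta}(Q_s-tI).
\]
By \eqref{cells} all these forms are nonnegative, and
$d_j=F_{j,\theta_j}$ at each point. Their norms are at most $2$.

Suppose that $J_j$ contains some $s\in Z$. By \eqref{cap},
$s\notin\theta_j$ at every point of $\Omega$. For each $\theta$ not
containing $s$,
\[
F_{j,\theta}=F_{j,\theta\cup\{s\}}+\e(Q_s-tI)\ge\e(Q_s-tI).
\]
As $s$ is regular, the third largest eigenvalue of $F_{j,\theta}$ is at
least $\e t$, which exceeds $3\eta$ for large $r$. Lemma \ref{scale}
gives
\[
\sigma\{\om\in\Omega:d_j\le a\eta\}
\le\sum_{\theta\not\ni s}\sigma\{F_{j,\theta}\le a\eta\}
\le Ca^{3/2}\sum_{\theta\subset J_j}\sigma\{F_{j,\theta}\le\eta\}.
\]
By \eqref{count}, such indices $j$ contribute at most
$Ca^{3/2}r^6\eta=Ca^{3/2}r$ to $\Sigma$.

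By Lemma \ref{sets}(b), fewer than $r^3$ indices $j$ remain. For such
$j$, take a unit vector $z\in\ker\widetilde Q_j$. Let
$d_j(T\om)\le\eta$, and put $F=F_{j,\theta_j}$ with $\theta_j$
evaluated at $T\om$. Regarding $F$ as a matrix, we have
$|F\om|^2\le2\,\om'F\om\le2\eta$ and $|Fz-z|\le\e r$. Therefore
\[
|z\cdot\om|\le\sqrt{2\eta}+\e r\le2\sqrt\eta
\]
for large $r$, and $\sigma\{d_j\le\eta\}\le C\sqrt\eta$. These indices
contribute at most $Cr^3\sqrt\eta=C\sqrt r$.

Together with \eqref{lower}, this yields
\[
a\gamma r/2-2\le Ca^{3/2}r+C\sqrt r .
\]
Choose $a$ with $C\sqrt a\le\gamma/4$. For large $r$ we get a
contradiction.
\end{proof}

We can now prove Theorem \ref{many}(b). For a given $i$, Proposition
\ref{nonsph} produces finitely many bodies $L$, one for each choice of
dimensions. By Lemma \ref{transfer} there is $N_0$ such that
$L\times D^N\notin\Z_i$ for all these $L$ and all $N\ge N_0$. Put
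$k_0=k_1+N_0$. Use $k_1$ blocks with $3\le n_j<i$ for $L$, and merge all
the other blocks into $\R^N$. Then $N\ge N_0$, the body $L\times D^N$
is $G$-symmetric, and Lemma \ref{crit}(b) applies. \qed

\subsection{Three blocks}
By a theorem of Koldobsky \cite{K}, an o.s. star body $M$ in $\R^n$ is
a $p$-intersection body if and only if $\|x\|_M^{-p}$ is a positive
definite distribution. The next proposition completes the proofs. If
$M$ is the body described in it, then
$M\times D^{(k-3)\ell}\notin\Z_{\ell+2}$ by Lemma \ref{proj}, and
Theorem \ref{three} follows from Lemma \ref{crit}(b).

\begin{proposition}\label{prop3}
Let $\ell\ge5$, $n=3\ell$, and $i=\ell+2$. For small $\e>0$, the convex
body
\[
M=\{x\in(\R^\ell)^3:\ |x_1|,|x_2|,|x_3|\le1,\ \ |x_1|+|x_2|\le2-\e\}
\]
is an $(n-i)$-intersection body, but $M\notin\Z_i$.
\end{proposition}

\begin{proof}
Here $c,C$ denote positive constants depending only on $\ell$. For a
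Schwartz function $\psi$, put
\[
\varphi(x)=\int\psi(y)\,e^{\sqrt{-1}\,x\cdot y}\,dy,\qquad
f(x)=\int_0^\infty\varphi(sx)\,s^{i-1}ds .
\]
The function $f$ is homogeneous of degree $-i$, and
\begin{equation}\label{four}
(R_if)(\xi)=c\int_\xi\varphi=c\,(2\pi)^i\int_{\xi^\perp}\psi .
\end{equation}

\smallskip

\emph{Step 1: the Fourier transform of $\|x\|_M^{i-n}$.} We use the
section function argument, as in \cite{KKZ}. For $y\ne0$, let $g_y$ be
the density on $\R^\ell$ of the image of Lebesgue measure on $M$ under
$x\mapsto\sum|y_j|x_j$. By symmetry,
$\widehat{\one}_M(|v|y)=\widehat g_y(v)$ for $v\in\R^\ell$. Let
$G_\delta$ be the Gaussian density with Fourier transform
$e^{-\delta|v|^2}$. We have $\int_M|\varphi(sx)|\,dx=O(s^{-n})$ and
$i-1=(\ell-1)+2$. Therefore
\begin{align*}
\frac1{n-i}\int\|x\|_M^{i-n}\varphi\,dx&=\int_Mf\,dx\\
&=\lim_{\delta\to0}\int\psi(y)\int_0^\infty\widehat{\one}_M(sy)\,
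s^{\ell+1}e^{-\delta s^2}ds\,dy\\
&=-c\lim_{\delta\to0}\int\psi(y)\,\Delta(g_y*G_\delta)(0)\,dy .
\end{align*}
The function $g_y*G_\delta$ is even and log-concave, so it is maximal
at the origin. Hence the last expression is nonnegative for $\psi\ge0$,
and $M$ is an $(n-i)$-intersection body.

Let $h(y)=\max_{x\in M}(|y_1||x_1|+|y_2||x_2|)$, and consider the open
cone $\mathcal O=\{|y_3|>h(y)\}$. For $y\in\mathcal O$, the function
$g_y$ is bounded by $C|y_3|^{-\ell}$ and is constant on the ball of
radius $|y_3|-h(y)$ about the origin. So $\Delta(g_y*G_\delta)(0)\to0$
uniformly on compact subsets of $\mathcal O$. It follows that
$\int_Mf=0$ for $\psi\in C_c^\infty(\mathcal O)$.

Suppose now that $\mu$ represents $M$. By \eqref{four},
\begin{equation}\label{supp}
\xi^\perp\cap\mathcal O=\emptyset\qquad
\text{for $\mu$-almost all }\xi .
\end{equation}

\smallskip

\emph{Step 2: projections onto two blocks.} Let $\pi x=(x_1,x_3)$. The
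image of Lebesgue measure on $M$ under $\pi$ has density
$\int\one_{vD^\ell\times D^\ell}\,d\lambda(v)$. Here $\lambda\ge0$ is a
measure on $[1-\e,1]$ with
\[
\lambda\big([1-\e,1)\big)=\vol_\ell(D^\ell)\big(1-(1-\e)^\ell\big)
\le C\e .
\]
By Lemmas \ref{arch} and \ref{sphZ}, the body $vD^\ell\times D^\ell$ is
represented by a measure $\mu_v$ on $G_{2\ell,i}$ of mass at most $C$.
This measure is carried by subspaces $\zeta=\{(vU_1z,U_3z):z\in\R^i\}$
with $U_jU_j'=I$. On $\zeta^\perp$ we have $vU_1'y_1+U_3'y_3=0$, and
hence $|y_3|=v|y_1|$.

Let $\mu'$ be the image of $c_\pi\mu$ under $\xi\mapsto\pi\xi$, and let
$\mu''=\int\mu_v\,d\lambda(v)$. By Lemma \ref{proj} and \eqref{four},
applied in $\R^{2\ell}$,
\[
\int\Big(\int_{\zeta^\perp}\psi\Big)\,d\mu'(\zeta)
=\int\Big(\int_{\zeta^\perp}\psi\Big)\,d\mu''(\zeta)
\]
for Schwartz $\psi$, and hence for Borel $\psi\ge0$. Take for $\psi$
the indicator of $\{|y|\le1,\ |y_1|\ne|y_3|\}$. A subspace either lies
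in the quadric $|y_1|=|y_3|$ or meets it in a null set. Thus the set of
$\zeta$ for which $\zeta^\perp$ does not lie in the quadric has
$\mu'$-measure at most $C\e$.

The orthogonal complement of $\pi\xi$ in $\R^{2\ell}$ is
$\xi^\perp\cap\{y_2=0\}$, and $c_\pi\ge1$. The same argument applies
with the first two blocks interchanged. Consequently, outside a set of
$\mu$-measure at most $C\e$,
\begin{equation}\label{atoms}
\begin{split}
|y_1|&=|y_3|\quad\text{on }E_1=\xi^\perp\cap\{y_2=0\},\\
|y_2|&=|y_3|\quad\text{on }E_2=\xi^\perp\cap\{y_1=0\}.
\end{split}
\end{equation}

\smallskip

\emph{Step 3: conclusion.} The total mass of $\mu$ is
$\int_M|x|^{-i}dx\ge c$. So for small $\e$ some $\xi$ satisfies both
\eqref{supp} and \eqref{atoms}. The spaces $E_1$ and $E_2$ have
dimension at least $\ell-2$, and $y\mapsto y_3$ is injective on each of
them. Since $2(\ell-2)>\ell$, their images in $\R^\ell$ share a unit
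vector $w$. Adding the two preimages of $w$, we obtain a vector
$y=(y_1,y_2,2w)\in\xi^\perp$ with $|y_1|=|y_2|=1$. Then
$h(y)=2-\e<|y_3|$, which contradicts \eqref{supp}.
\end{proof}

\begin{thebibliography}{KKZ}

\bibitem[BZ]{BZ} J. Bourgain and G. Zhang, \emph{On a generalization of
the Busemann-Petty problem}, Convex Geometric Analysis, MSRI Publ. 34,
Cambridge Univ. Press, 1999, 65--76.

\bibitem[BI]{BI} D. C. Brydges and J. Z. Imbrie, \emph{Branched
polymers and dimensional reduction}, Ann. of Math. 158 (2003),
1019--1039.

\bibitem[BP]{BP} H. Busemann and C. M. Petty, \emph{Problems on convex
bodies}, Math. Scand. 4 (1956), 88--94.

\bibitem[GKS]{GKS} R. J. Gardner, A. Koldobsky, and T. Schlumprecht,
\emph{An analytic solution to the Busemann-Petty problem on sections of
convex bodies}, Ann. of Math. 149 (1999), 691--703.

\bibitem[K]{K} A. Koldobsky, \emph{A functional analytic approach to
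intersection bodies}, Geom. Funct. Anal. 10 (2000), 1507--1526.

\bibitem[KKZ]{KKZ} A. Koldobsky, H. K\"onig, and M. Zymonopoulou,
\emph{The complex Busemann-Petty problem on sections of convex bodies},
Adv. Math. 218 (2008), 352--367.

\bibitem[KK]{KK} H. K\"onig and S. Kwapie\'n, \emph{Best Khintchine
type inequalities for sums of independent, rotationally invariant
random vectors}, Positivity 5 (2001), 115--152.

\bibitem[LLX]{LLX} C. Lin, Y.-D. Liu, and G. Xiong, \emph{An
affirmative solution to the generalized Busemann-Petty problem with
subspace dimensions $2$ and $3$}, arXiv:2608.05621 (2026).

\bibitem[Lu]{Lu} E. Lutwak, \emph{Intersection bodies and dual mixed
volumes}, Adv. Math. 71 (1988), 232--261.

\bibitem[Mi]{Mi} E. Milman, \emph{Generalized intersection bodies are
not equivalent}, Adv. Math. 217 (2008), 2822--2840.

\bibitem[PS]{PS} G. Parisi and N. Sourlas, \emph{Random magnetic
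fields, supersymmetry, and negative dimensions}, Phys. Rev. Lett. 43
(1979), 744--745.

\bibitem[R1]{R1} B. Rubin, \emph{The lower dimensional Busemann-Petty
problem for bodies with the generalized axial symmetry}, Israel J.
Math. 173 (2009), 213--233; arXiv:math/0701317.

\bibitem[R2]{R2} B. Rubin, \emph{Comparison of volumes of convex bodies
in real, complex, and quaternionic spaces}, Adv. Math. 225 (2010),
1461--1498.

\bibitem[RZ]{RZ} B. Rubin and G. Zhang, \emph{Generalizations of the
Busemann-Petty problem for sections of convex bodies}, J. Funct. Anal.
213 (2004), 473--501.

\bibitem[Z]{Z} G. Zhang, \emph{Sections of convex bodies}, Amer. J.
Math. 118 (1996), 319--340.

\end{thebibliography}

\end{document}
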